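\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frq}{\hat{\mathfrak{q}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\dist}{dist}

\title[Decay of monopoles on exact symplectic ends]{Uniform decay of monopoles on exact symplectic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Zhang's uniform exponential decay theorem for the Seiberg-Witten equations on 4-manifolds with a cylindrical end and an exact symplectic end of bounded geometry. The main step bounds the first moment of the energy by Stokes' theorem. The proof uses neither Taubes's maximum principle estimates nor limits of pointed manifolds, and it applies to every tame perturbation.
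\end{abstract}
\maketitle

\section{Introduction}

\subsection{Monopoles on symplectic ends}
Let $X$ be a complete oriented Riemannian 4-manifold. The following class of ends was introduced by Zhang \cite{Zha}.

\begin{defn}\label{def_ends}
The manifold $X$ has \emph{cylindrical and ESBG ends} if it contains disjoint closed subsets $M_c$ and $M_s$, each a possibly empty 4-dimensional submanifold with compact boundary, with the following properties.
\begin{enumerate}
\item The complement of $M_c\cup M_s$ is relatively compact.
\item $M_c$ is a Riemannian product $(-\infty,0]\times Y$, with $Y$ a closed 3-manifold.
\item $M_s$ carries a 1-form $\theta$ such that $\omega=d\theta$ is self-dual and has length $\sqrt2$.
\item On $M_s$, the injectivity radius of $X$ is bounded away from zero, and the curvature tensor, the form $\theta$, and each of their covariant derivatives are bounded.
\end{enumerate}
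\end{defn}

The acronym stands for ``exact symplectic with bounded geometry''. The metric and $\omega$ determine a canonical $\spinc$ structure on $M_s$. Its positive spinor bundle is $\bS^+=\mathbb{C}\Phi_0\oplus T^{0,2}M_s$, where $\Phi_0$ is a unit section, and it has a unique $\spinc$ connection $A_0$ with $D_{A_0}\Phi_0=0$. An \emph{admissible} $\spinc$ structure $\frs$ on $X$ is one that is identified with the canonical structure over $M_s$.

We consider Seiberg-Witten equations for $\frs$ that carry Taubes's perturbation with parameter $r$ on $M_s$ and a tame perturbation on $M_c$. They are written out in \eqref{SW} below. As in \cite[Definition 2.3 and Section 2.4]{Zha}, convergence along the cylindrical end is part of the definition of a solution. Given a solution $(A,\phi)$, on $M_s$ we write
$$
A=A_0+a,\qquad F_a=da,\qquad \phi=\sqrt r\,(\alpha\Phi_0+\beta),
$$
where $\alpha$ is a complex function and $\beta$ is a section of $T^{0,2}M_s$. Let $\nabla_a\alpha=d\alpha+a\alpha$, and let $\nabla_A'\beta$ be the component of $\nabla_A\beta$ in $T^{0,2}M_s$. The energy density is
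$$
E_r(A,\phi)=(1-|\alpha|^2-|\beta|^2)^2+|\beta|^2+|\nabla_a\alpha|^2+|\nabla'_A\beta|^2+|F_a|^2 .
$$
Let $\ell:M_s\to[0,\infty)$ be the distance to $\partial M_s$. On a component of $M_s$ with empty boundary, $\ell$ means the distance to a chosen base point.

\begin{thm}[{Zhang \cite[Theorems 1.4 and 4.7]{Zha}}]\label{thm_main}
Suppose $X$ has cylindrical and ESBG ends. There are positive constants $r_0$ and $z$ with the following property. For each admissible $\frs$ and each $r>r_0$, there is a constant $C$ such that every solution of \eqref{SW} with $\int_{M_s}E_r(A,\phi)<\infty$ satisfies
$$
E_r(A,\phi)<C\exp(-\sqrt r\,\ell/z)
$$
at every point of $M_s$.
\end{thm}

The purpose of this article is to give a simpler proof of Theorem \ref{thm_main}. It is completed in Section \ref{subsec_decay}, where the theorem is restated with $z=500$. Section \ref{subsec_neck} shows that the estimate is also uniform under neck stretching. These are the two decay estimates on which the monopole Floer invariants of foliations in \cite{Zha} are built.

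\subsection{Earlier work and the method of proof}
Kronheimer and Mrowka \cite{KM97} proved uniform decay on asymptotically flat almost K\"ahler ends with compact complement, and Mrowka and Rollin \cite{MR} developed their analysis further. Zhang allowed a cylindrical end and replaced asymptotic flatness by bounded geometry. Estimates of this kind were later used in the study of contact invariants \cite{Ech,IT,ME}.

The proof in \cite{Zha} has four parts. A Green's function argument bounds $\phi$ in $C^0$, for a restricted class of ``strongly tame'' perturbations. A chain of maximum principle estimates from Taubes \cite{Tau} shows that each solution decays exponentially. An energy identity and an eigenfunction expansion on the cylinder bound the total energy. Finally, Cheeger-Gromov limits are used to show that energy cannot escape to infinity along a sequence of solutions.

Our proof works with a density $e$ that is comparable to $E_r$ with the term $|F_a^-|^2$ left out. We show that $e\le d\gamma_1$ for an explicit 3-form $\gamma_1$ with $|\gamma_1|\le CE_r$. Integrating this inequality against $\ell$, and comparing $F_a^-$ with $F_a^+$, gives
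\begin{equation}\label{eqn_idea}
\int_{M_s}\ell\, e\le C+C\int_{M_s}e .
\end{equation}
Far from $\partial M_s$ the left side absorbs the right side, and near $\partial M_s$ the Weitzenb\"ock formula bounds $\int e$. Thus \eqref{eqn_idea} bounds the total energy and, at the same time, prevents it from escaping. It follows that $|\alpha|>1/2$ outside a fixed compact set. There a second 3-form is available, which is smaller by a factor of order $\sqrt r$, and the same integration gives exponential decay. The decay of individual solutions is never needed as a separate step. The only outside results used are the Weitzenb\"ock formula, Hodge theory, and interior estimates for linear elliptic equations.

Several ingredients are known. The 2-form $\Omega$ from which $\gamma_1$ is made is the gauge-invariant Jacobian of the abelian Higgs model; its closedness and its pointwise bound can be found in \cite[Section 2]{PPS}. Lemma \ref{lem_pointwise} is a local substitute for the energy identity of \cite{KM97}. It combines the Bogomolny identity for vortices \cite{JT} with the Bochner formula for $\beta$ from \cite[Section 2]{Tau}. Integrating by parts against a bounded primitive of $\omega$ is a device of Gromov \cite{Gro}. The idea of controlling $F_a^-$ through $\int F_a\wedge F_a$ and the spectral gap of $*d$ on $Y$ comes from \cite[Section 4.2]{Zha}, and we carry it out with the usual differential inequality for the Chern-Simons functional \cite[Chapter 4]{Don}. A related Hodge-theoretic approach to compactness on cylindrical ends is due to Fr{\o}yshov \cite{Fro}. To our knowledge, the argument through the first moment \eqref{eqn_idea} is new.

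\section{The Seiberg-Witten equations}
This section fixes the equations and records their algebraic consequences on $M_s$. The conventions for spinors are those of \cite{KM07}. In particular, $\rho$ is the Clifford multiplication, $A^t$ is the connection induced by $A$ on $\det\bS^+$, and the Weitzenb\"ock formula on $\bS^+$ reads
\begin{equation}\label{eqn_weitz}
D_A^2=\nabla_A^*\nabla_A+\tfrac12\rho(F_{A^t}^+)+\tfrac14\scal .
\end{equation}
We identify 4-forms with functions by means of the volume form.

\subsection{Perturbations and solutions}
For $t\ge0$, set
$$
Y_t=\{-t\}\times Y,\qquad W_t=X-\big((-\infty,-t)\times Y\big).
$$
Thus $W_t$ contains $M_s$ and has boundary $Y_t$. Extend $A_0$ to a smooth $\spinc$ connection on $X$ that is translation invariant on $M_c$. Then $a=A-A_0$ and $F=F_a=da$ are imaginary-valued forms on all of $X$, and $F_{A^t}=F_{A_0^t}+2F$.

The equations are
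\begin{equation}\label{SW}
\begin{cases}
\rho(F_{A^t}^+)=(\phi\phi^*)_0+\sigma+\eta\,\frq^0(A,\phi),\\
D_A\phi=\eta\,\frq^1(A,\phi).
\end{cases}
\end{equation}
Here $\sigma$ is a smooth section of $i\,\mathfrak{su}(\bS^+)$ that vanishes on $M_c$ and is equal to $\rho(F_{A_0^t}^+)-r(\Phi_0\Phi_0^*)_0$ on $M_s$. The function $\eta$ is smooth, bounded, and supported in $M_c$, and $\frq=(\frq^0,\frq^1)$ is a tame perturbation. We need only one of the conditions in the definition of tameness \cite[Definition 10.5.1]{KM07}, namely that there is a constant $m$ with
\begin{equation}\label{eqn_tame}
\|\frq(A,\phi)\|_{L^2(Y_t)}\le m\big(1+\|\phi\|_{L^2(Y_t)}\big)
\end{equation}
for all $(A,\phi)$ and $t$. The equations of \cite[Section 2.4]{Zha} have the form \eqref{SW} once the collar on which $\frq$ is cut off is counted as part of $M_c$.

A \emph{solution} is a locally $L^2_k$ pair $(A,\phi)$, with $k\ge2$, which satisfies \eqref{SW} and whose restrictions to $Y_t$ converge in $L^2_{k-1}$ as $t\to\infty$. The convergence will be used only through its consequence
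\begin{equation}\label{eqn_limit}
\sup_{t\ge0}\,\big\|F|_{Y_t}\big\|_{L^2(Y_t)}<\infty,
\end{equation}
where $F|_{Y_t}$ is the pull-back and the bound may depend on the solution. Outside $M_c$, elliptic regularity makes a solution smooth in local Coulomb gauges, so gauge-invariant expressions are smooth there. The remaining integrations by parts, in Lemmas \ref{lem_L4} and \ref{lem_curvature}, hold for locally $L^2_2$ pairs by approximation.

From now on $r\ge1$, and $(A,\phi)$ is a solution with $\int_{M_s}E_r(A,\phi)<\infty$. The letter $C$ denotes a positive constant that may change from line to line. It may depend on the data in Definition \ref{def_ends} and on $\frs$, $A_0$, $r$, $\sigma$, $\eta$, $m$, but never on $(A,\phi)$. Dependence on a further parameter is shown by a subscript.

\subsection{The equations on $M_s$}
Put $\psi=\alpha\Phi_0+\beta$. In a local unitary frame of $\bS^+$ whose first vector is $\Phi_0$, the equations on $M_s$ are
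\begin{equation}\label{eqn_SW_end}
D_A\psi=0,\qquad
\rho(F^+)=\frac r4
\begin{pmatrix}
|\alpha|^2-|\beta|^2-1 & 2\alpha\bar\beta\\
2\bar\alpha\beta & 1-|\alpha|^2+|\beta|^2
\end{pmatrix}.
\end{equation}
Every imaginary-valued 2-form $\nu$ satisfies
\begin{equation}\label{eqn_clifford}
\langle\rho(\nu)\Phi_0,\Phi_0\rangle=-\langle i\nu,\omega\rangle,\qquad \rho(\nu^+)^2=2|\nu^+|^2\ \text{ on }\bS^+ .
\end{equation}
Hence
\begin{equation}\label{eqn_F+}
\langle iF,\omega\rangle=\frac r4(1-|\alpha|^2+|\beta|^2),\qquad |F^+|^2=\frac{r^2}{32}V,
\end{equation}
where $V=(1-|\alpha|^2+|\beta|^2)^2+4|\alpha|^2|\beta|^2$. Expanding the square shows that
$$
V=(1-|\psi|^2)^2+4|\beta|^2\qquad\text{and}\qquad V\ge(1-|\alpha|^2)^2 .
$$

We will use the two densities
$$
e=|\nabla_a\alpha|^2+|\nabla_A\beta|^2+\frac r4V,\qquad \cE=e+\frac1r|F|^2 .
$$
The component of $\nabla_A\beta$ along $\Phi_0$ is $-\langle\beta,\nabla_{A_0}\Phi_0\rangle$, and $\nabla_{A_0}\Phi_0$ is bounded. Therefore
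\begin{equation}\label{eqn_compare}
C^{-1}E_r(A,\phi)\le\cE\le C\,E_r(A,\phi),\qquad |F^+|^2\le\frac r8\,e .
\end{equation}
In particular, $e$ and $\cE$ are integrable on $M_s$. Since $(1-|\alpha|^2)^2\le 4e/r$, we also have
\begin{equation}\label{eqn_alpha}
e\le\tfrac18\quad\Longrightarrow\quad|\alpha|>\tfrac12 .
\end{equation}

On the set where $|\alpha|>1/2$, define $b=i\operatorname{Im}(\alpha^{-1}\nabla_a\alpha)$. This 1-form is gauge invariant, and it equals $a$ in the gauge in which $\alpha$ is positive. Thus
\begin{equation}\label{eqn_b}
db=F,\qquad |b|\le2\sqrt e .
\end{equation}
Finally, because $F$ is imaginary-valued, on all of $X$ we have
\begin{equation}\label{eqn_FF}
|F|^2=2|F^+|^2+F\wedge F .
\end{equation}

\section{Energy inequalities on $M_s$}
This section bounds $e$ and $\cE$ pointwise by exact 4-forms, and shows how to integrate such bounds.

\subsection{Bounds by exact forms}

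\begin{prop}\label{prop_primitives}
There is a constant $r_0\ge1$, depending only on the metric and $\omega$ on $M_s$, such that the following hold when $r>r_0$.
\begin{enumerate}
\item On $M_s$ there is a smooth 3-form $\gamma_1$ with
$$e\le d\gamma_1,\qquad |\gamma_1|\le(2|\theta|+6)\,\cE .$$
\item On the set where $|\alpha|>1/2$ there is a smooth 3-form $\gamma_2$ with
$$\cE\le d\gamma_2,\qquad |\gamma_2|\le 30\,\cE/\sqrt r .$$
\end{enumerate}
\end{prop}

Write $\xi=\nabla_a\alpha$. Both forms will be obtained from the real 2-form
$$
\Omega=i\,\xi\wedge\bar\xi+(1-|\alpha|^2)\,iF .
$$
Since $d\xi+a\wedge\xi=\alpha F$, we have $d(\xi\wedge\bar\xi)=F\wedge d|\alpha|^2$. It follows that
\begin{equation}\label{eqn_Omega}
d\Omega=0,\qquad |\Omega|\le|\xi|^2+\sqrt V\,|F|\le\cE .
\end{equation}

\begin{lem}\label{lem_pointwise}
If $r$ exceeds a constant that depends only on the metric and $\omega$ on $M_s$, then
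$$
e\le 2\,\Omega\wedge\omega+6\,d*d|\beta|^2\quad\text{on }M_s.
$$
\end{lem}

\begin{proof}
The Dirac equation says that $\rho(\xi)\Phi_0=-D_A\beta$. The Clifford relation $\rho(\xi)^*\rho(\xi)=|\xi|^2+\rho(\xi\wedge\bar\xi)$ and \eqref{eqn_clifford} therefore give
$$
|\xi|^2-\langle i\,\xi\wedge\bar\xi,\omega\rangle=|D_A\beta|^2\le4|\nabla_A\beta|^2 .
$$
Let $u=1-|\psi|^2$. By \eqref{eqn_F+},
$$
(1-|\alpha|^2)\langle iF,\omega\rangle=\frac r4(u+|\beta|^2)(u+2|\beta|^2)\ge\frac r4(u^2+3u|\beta|^2).
$$
As $\omega$ is self-dual, these two inequalities yield
\begin{equation}\label{eqn_alpha_part}
\Omega\wedge\omega\ge|\xi|^2-4|\nabla_A\beta|^2+\frac r4(u^2+3u|\beta|^2).
\end{equation}

Next let $Q=\frac12\rho(F^+_{A_0^t})+\frac14\scal$, so that $D_A^2=\nabla_A^*\nabla_A+Q+\rho(F^+)$. Since $D_{A_0}\Phi_0=0$, we have $(\nabla_{A_0}^*\nabla_{A_0}+Q)\Phi_0=0$. By the Leibniz rule,
$$
0=D_A^2\psi=(\nabla_a^*\nabla_a\alpha)\Phi_0-2\,\xi\cdot\nabla_{A_0}\Phi_0+(\nabla_A^*\nabla_A+Q)\beta+\rho(F^+)\psi,
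$$
where the dot contracts the two 1-form factors. Take the real inner product with $\beta$. The first term drops out, and $\langle\rho(F^+)\psi,\beta\rangle=\frac r4(2-u)|\beta|^2$ by \eqref{eqn_SW_end}. Hence
\begin{equation}\label{eqn_beta_part}
\begin{aligned}
\tfrac12\,d*d|\beta|^2&=|\nabla_A\beta|^2-\operatorname{Re}\langle\nabla_A^*\nabla_A\beta,\beta\rangle\\
&\ge|\nabla_A\beta|^2+\frac r4(2-u)|\beta|^2-z_1(|\xi||\beta|+|\beta|^2),
\end{aligned}
\end{equation}
where $z_1=\sup_{M_s}(2|\nabla_{A_0}\Phi_0|+|Q|)$.

Add six times \eqref{eqn_beta_part} to \eqref{eqn_alpha_part}. Since $u\le1$, we have $u^2+(12-3u)|\beta|^2\ge V$. Since $|\xi|^2+r|\beta|^2\le e$, we have $|\xi||\beta|+|\beta|^2\le2e/\sqrt r$. Therefore
$$
\Omega\wedge\omega+3\,d*d|\beta|^2\ge(1-12z_1/\sqrt r)\,e,
$$
and the right side is at least $e/2$ when $\sqrt r\ge24z_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_primitives}]
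Note that $\big|d|\beta|^2\big|\le2|\beta||\nabla_A\beta|\le e/\sqrt r$. By Lemma \ref{lem_pointwise} and \eqref{eqn_Omega}, part (1) holds with
$$
\gamma_1=2\,\Omega\wedge\theta+6*d|\beta|^2 .
$$

For part (2), compute in the gauge in which $\alpha$ is positive. There $\xi=d\alpha+\alpha b$, so $\xi\wedge\bar\xi=-d(\alpha^2)\wedge b$, and hence $\Omega=d\big((1-|\alpha|^2)\,ib\big)$. By \eqref{eqn_compare}, \eqref{eqn_b} and \eqref{eqn_FF}, we also have $\cE\le2e+r^{-1}d(b\wedge F)$. Lemma \ref{lem_pointwise} now gives $\cE\le d\gamma_2$ for
$$
\gamma_2=4(1-|\alpha|^2)\,ib\wedge\omega+12*d|\beta|^2+r^{-1}\,b\wedge F .
$$
We have $\big|1-|\alpha|^2\big|\le2\sqrt{\cE/r}$, $|b\wedge\omega|=|b|\le2\sqrt{\cE}$, and $|F|\le\sqrt{r\cE}$. So the three terms are bounded by $16$, $12$ and $2$ times $\cE/\sqrt r$ respectively.
\end{proof}

For the rest of the article $r>r_0$. The value of $r_0$ will not change again.

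\subsection{Integration against the distance function}

\begin{lem}\label{lem_stokes}
Let $M$ be a finite union of components of $M_s$, let $T\in\mathbb{R}$, and suppose that $U=\{x\in M\mid\ell(x)>T\}$ is disjoint from $\partial M_s$. If a continuous function $f$ and a smooth 3-form $\gamma$ satisfy $0\le f\le d\gamma$ on $U$, then
$$
\int_U(\ell-T)\,f\le\int_U|\gamma| .
$$
\end{lem}

\begin{proof}
The function $\ell$ is proper on $M$. Hence the 1-Lipschitz function
$$
w_n=\max\big\{0,\ \min\{\ell-T-1/n,\ n-\ell\}\big\}
$$
has compact support in $U$, and
$$
\int_Uw_nf\le\int_Uw_n\,d\gamma=-\int_Udw_n\wedge\gamma\le\int_U|\gamma| .
$$
As $n\to\infty$, the functions $w_n$ increase to $\ell-T$.
\end{proof}

\begin{cor}\label{cor_no_boundary}
$E_r(A,\phi)$ vanishes on every component $M$ of $M_s$ with empty boundary.
\end{cor}

\begin{proof}
For every $T<0$, Lemma \ref{lem_stokes} gives $|T|\int_Me\le\int_M|\gamma_1|<\infty$. So $e=0$ on $M$, and then $F=0$ by \eqref{eqn_alpha} and \eqref{eqn_b}.
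\end{proof}

Such components are also components of $X$, and we discard them. Then $M_s$ has finitely many components, and $\ell$ is the distance to $\partial M_s$ everywhere on $M_s$. Sets such as $\{\ell\le T\}$ are understood to be subsets of $M_s$.

\section{Uniform decay of the energy density}
This section proves Theorem \ref{thm_main}. After two local estimates, we apply Lemma \ref{lem_stokes} first to $\gamma_1$ and then to $\gamma_2$.

\subsection{Local bounds}

\begin{lem}\label{lem_L4}
Let $\chi\ge0$ be a compactly supported Lipschitz function on $X$ that is constant on each slice $Y_t$. Then
\begin{equation}\label{eqn_L4}
\int_X\chi^4\big(|\nabla_A\phi|^2+|\phi|^4+|F^+|^2\big)\le C\int_X\big(\chi^4+|d\chi|^4\big).
\end{equation}
Consequently, for all $t\ge0$ and $T\ge0$,
\begin{equation}\label{eqn_local}
\int_{W_t-M_s}|F^+|^2\le C(1+t),\qquad \int_{\{\ell\le T\}}e\le C_T .
\end{equation}
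\end{lem}

\begin{proof}
Let $\mu=(\mu^0,\mu^1)=(\sigma+\eta\frq^0,\eta\frq^1)$. Integrating the square of \eqref{eqn_tame} over the slices gives $\int\chi^4|\mu|^2\le C\int\chi^4(1+|\phi|^2)$. Apply \eqref{eqn_weitz} to $\chi^2\phi$, substitute \eqref{SW}, and use Young's inequality twice:
\begin{align*}
\int\Big(|\nabla_A(\chi^2\phi)|^2&+\tfrac14\chi^4|\phi|^4\Big)\\
&=\int\Big(|\chi^2\mu^1+2\chi\rho(d\chi)\phi|^2-\chi^4\big\langle(\tfrac12\mu^0+\tfrac14\scal)\phi,\phi\big\rangle\Big)\\
&\le\tfrac1{16}\int\chi^4|\phi|^4+C\int\Big(\chi^4+(\chi^2+|d\chi|^2)\chi^2|\phi|^2\Big)\\
&\le\tfrac18\int\chi^4|\phi|^4+C\int\big(\chi^4+|d\chi|^4\big).
\end{align*}
Since $\chi^2\nabla_A\phi=\nabla_A(\chi^2\phi)-2\chi\,d\chi\otimes\phi$ and $|F^+|\le C(1+|\phi|^2+|\mu|)$, this proves \eqref{eqn_L4}.

For \eqref{eqn_local}, take $\chi=\max\{0,1-\dist(\cdot,K)\}$, first with $K=W_t-M_s$ and then with $K=(W_0-M_s)\cup\{\ell\le T\}$. In the second case use the inequality $e\le C(1+|\nabla_A\phi|^2+|\phi|^4)$, which holds because $\nabla_{A_0}\Phi_0$ is bounded.
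\end{proof}

The next lemma is the usual elliptic bootstrap. It converts integral decay into pointwise decay.

\begin{lem}\label{lem_sup}
Suppose $\int_{W_0}|F|^2\le L$, and let $f$ be either $e$ or $\cE$. Then $f\le C_L$ on $M_s$, and
\begin{equation}\label{eqn_sup}
f(x)^5\le C_L\int_{\{\ell>\ell(x)-1\}}f\qquad\text{whenever }\ell(x)\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,1)$ so small that the balls of radius $\epsilon$ centered at points $x\in M_s$ miss $M_c$ and are uniformly bi-Lipschitz to a Euclidean ball in normal coordinates. In these coordinates and the radial trivialization of $\frs$, the metric, $A_0$ and $\sigma$ have $C^k$ bounds independent of $x$, for every $k$. The constants below are therefore independent of $x$. At each step we pass to a smaller concentric ball of fixed radius.

By \eqref{eqn_weitz} and \eqref{SW}, we have $\frac12d^*d|\phi|^2\le-\frac14|\phi|^4+C|\phi|^2\le C$. A nonnegative function $h$ with $d^*dh\le C$ on a ball is at most $C(1+\|h\|_{L^2})$ on a smaller ball \cite[Theorem 8.17]{GT}. Hence \eqref{eqn_L4} gives $|\phi|\le C$.

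Choose the gauge on the ball that minimizes $\|a\|_{L^2}$. Then $d^*a=0$, and $\|a\|_{L^2}\le C\|F\|_{L^2}$ by the $L^2$ Poincar\'e lemma on the Euclidean ball. In the elliptic system
$$
(d^*\oplus d^+)a=(0,F^+),\qquad D_{A_0}\phi=-\rho(a)\phi,
$$
the form $F^+$ is a fixed quadratic polynomial in $\phi$, so it is bounded. Interior $L^5$ estimates bound first $a$, and then $\phi$, in $L^5_1\subset C^0$. Since $L^5_j$ is an algebra for $j\ge1$, two more applications bound $(a,\phi)$ in $L^5_3\subset C^2$.

Thus $f(x)\le C_L$. If $\ell(x)\ge1$, then also $|df|\le C_L$ on a ball of fixed radius about $x$. So $f\ge f(x)/2$ on a ball about $x$ of radius $f(x)/C_L$, after increasing $C_L$. Integrating over that ball proves \eqref{eqn_sup}.
\end{proof}

\subsection{Uniform bound for the first moment}

\begin{prop}\label{prop_moment}
We have
$$
\int_{M_s}(1+\ell)\,e+\int_{W_0}|F|^2\le C .
$$
\end{prop}

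The proof needs one more lemma, which recovers the part of the curvature that is missing from $e$.

\begin{lem}\label{lem_curvature}
We have
$$
\int_{W_0}|F|^2\le C+2\int_{M_s}|F^+|^2 .
$$
\end{lem}

\begin{proof}
We first check that the symplectic end contributes nothing to Stokes' formula for $F\wedge F$. Apply Lemma \ref{lem_sup} with $L=\int_{W_0}|F|^2$, which is finite. It shows that $e\to0$ as $\ell\to\infty$, so by \eqref{eqn_alpha} the form $b$ is defined outside a compact subset of $M_s$. Multiplying $b$ by a cut-off function gives a smooth 1-form $b'$ on $X$ that is supported in $M_s$ and equals $b$ for large $\ell$. By \eqref{eqn_b}, $b'$ is square integrable and $F-db'$ vanishes for large $\ell$. In the identity
$$
F\wedge F=d\big(a\wedge(F-db')+b'\wedge F\big),
$$
both the 3-form and its derivative are therefore integrable on $W_t$. Multiply by a function that equals $\max\{0,1-\ell/n\}$ on $M_s$ and $1$ elsewhere, integrate by parts, and let $n\to\infty$. With the boundary orientation on $Y_t$, the result is
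\begin{equation}\label{eqn_CS}
\int_{W_t}F\wedge F=\int_{Y_t}a\wedge da .
\end{equation}

There is a constant $\lambda>0$ such that $|\int_Yc\wedge dc|\le\lambda\|dc\|_{L^2}^2$ for every 1-form $c$ on $Y$. Indeed, neither side changes when $c$ is replaced by its coexact part, and coexact forms satisfy $\|c\|_{L^2}\le\lambda\|dc\|_{L^2}$ by Hodge theory. (If $Y$ is empty, take $\lambda=1$.) Put
$$
N(t)=\int_{W_t}|F|^2,\qquad P=2\int_{M_s}|F^+|^2 .
$$
By \eqref{eqn_FF}, \eqref{eqn_local} and \eqref{eqn_CS},
\begin{equation}\label{eqn_ODE}
N(t)\le P+C(1+t)+\lambda\big\|F|_{Y_t}\big\|^2_{L^2(Y_t)}\le P+C(1+t)+\lambda N'(t).
\end{equation}
The first inequality and \eqref{eqn_limit} show that $N$ grows at most linearly. The second then gives
$$
N(0)=\frac1\lambda\int_0^\infty\big(N(t)-\lambda N'(t)\big)\exp(-t/\lambda)\,dt\le P+C(1+\lambda),
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_moment}]
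Apply Lemma \ref{lem_stokes} to $e$ and $\gamma_1$, with $T=0$. Since $\theta$ is bounded, this gives $\int_{M_s}\ell\,e\le C\int_{M_s}\cE$. By Lemma \ref{lem_curvature} and \eqref{eqn_compare}, there is then a constant $C_1$, independent of the solution, such that
$$
\int_{M_s}(1+\ell)\,e\le C_1+C_1\int_{M_s}e<\infty .
$$
Splitting the last integral at $\ell=2C_1$, we obtain
$$
\int_{M_s}(1+\ell)\,e\le C_1+C_1\int_{\{\ell\le2C_1\}}e+\frac12\int_{M_s}(1+\ell)\,e .
$$
By \eqref{eqn_local}, it follows that $\int_{M_s}(1+\ell)\,e\le C$. Lemma \ref{lem_curvature} and \eqref{eqn_compare} now bound $\int_{W_0}|F|^2$ as well.
\end{proof}

\subsection{Exponential decay}\label{subsec_decay}
The following statement is Theorem \ref{thm_main} with an explicit value of $z$. Recall that $r_0$ was fixed in Proposition \ref{prop_primitives} and does not depend on $\frs$.

\begin{thm}\label{thm_decay}
For each admissible $\frs$ and each $r>r_0$, there is a constant $C$ such that every solution of \eqref{SW} with $\int_{M_s}E_r(A,\phi)<\infty$ satisfies
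$$
E_r(A,\phi)<C\exp(-\sqrt r\,\ell/500)\quad\text{on }M_s .
$$
\end{thm}

\begin{proof}
By Proposition \ref{prop_moment}, Lemma \ref{lem_sup} applies with a value of $L$ that is independent of the solution. For $\ell(x)\ge1$, the two results give
$$
e(x)^5\le C\int_{\{\ell>\ell(x)-1\}}e\le\frac C{\ell(x)}\int_{M_s}(1+\ell)\,e\le\frac C{\ell(x)} .
$$
By \eqref{eqn_alpha}, there is a constant $T_0>0$, independent of the solution, such that $|\alpha|>1/2$ on $\{\ell>T_0\}$.

Let $I(T)=\int_{\{\ell>T\}}\cE$ and $\delta=60/\sqrt r$. For $T\ge T_0$, Lemma \ref{lem_stokes} applied to $\cE$ and $\gamma_2$ gives
$$
\delta\, I(T+\delta)\le\int_{\{\ell>T\}}(\ell-T)\,\cE\le\frac{30}{\sqrt r}\,I(T)=\frac\delta2\,I(T).
$$
So $I(T+\delta)\le I(T)/2$. The function $I$ is nonincreasing, and $I(0)\le C$ by Proposition \ref{prop_moment}. Since $(\log2)/60>1/100$, we conclude that
$$
I(T)\le C\exp(-\sqrt r\,T/100)\quad\text{for all }T\ge0 .
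$$
By Lemma \ref{lem_sup}, we have $\cE\le C$ on $M_s$, and $\cE(x)^5\le C\,I(\ell(x)-1)$ when $\ell(x)\ge1$. Together with \eqref{eqn_compare}, this proves the theorem.
\end{proof}

\begin{rmk}
The bounds on $\theta$ in Definition \ref{def_ends} can be weakened to $|\theta|\le C(1+\ell)$, provided that each covariant derivative of $\omega$ is bounded. This includes the almost K\"ahler cones over contact 3-manifolds. When applying Lemma \ref{lem_stokes} to $\gamma_1$, build the functions $w_n$ from $\log(1+\ell)$ instead of $\ell$, so that $|dw_n|\,|\gamma_1|\le C\cE$. Corollary \ref{cor_no_boundary} is unchanged, and Proposition \ref{prop_moment} holds with the weight $1+\log(1+\ell)$. That weight still tends to infinity, which is all that is needed to find $T_0$. The same extension of Gromov's argument to primitives of linear growth was made in \cite{CX,JZ}.
\end{rmk}

\subsection{Neck stretching}\label{subsec_neck}
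Suppose $X^{(1)}$ and $X^{(2)}$ have cylindrical and ESBG ends, with cross-sections $Y$ and $-Y$. For $R>0$, let
$$
X_R=W_0^{(1)}\cup\big([0,R]\times Y\big)\cup W_0^{(2)},\qquad M_s=M_s^{(1)}\cup M_s^{(2)} .
$$
Consider \eqref{SW} on $X_R$, with the neck in the role of $M_c$. We take $\frs$, $A_0$ and $\sigma$ to be independent of $R$ on $W_0^{(1)}\cup W_0^{(2)}$, and we keep $m$ and the bound on $\eta$ fixed.

\begin{thm}[{cf.\ \cite[Theorem 4.11]{Zha}}]
On $X_R$, the constant $C$ of Theorem \ref{thm_decay} can be chosen independently of $R$.
\end{thm}

\begin{proof}
Only Lemma \ref{lem_curvature} needs a change. For $0\le t\le R$, let $W_t^{(j)}$ be the union of $W_0^{(j)}$ with the adjacent part of the neck of length $t$, and let $N_j(t)=\int_{W_t^{(j)}}|F|^2$. Define $P$ as before. The proofs of \eqref{eqn_local} and \eqref{eqn_ODE} apply to these sets with constants independent of $R$, so
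$$
N_j(t)-\lambda N_j'(t)\le P+C(1+t).
$$
The proof of \eqref{eqn_CS} shows that $\int_{X_R}F\wedge F=0$, so
$$
N_j(R)\le2\int_{X_R}|F^+|^2\le P+C(1+R).
$$
Integrating the differential inequality against $\lambda^{-1}\exp(-t/\lambda)$ over $[0,R]$ gives
$$
N_j(0)\le N_j(R)\exp(-R/\lambda)+P+C\le2P+C .
$$
With this bound in place of Lemma \ref{lem_curvature}, and with $W_0=W_0^{(1)}\cup W_0^{(2)}$, the proofs of Proposition \ref{prop_moment} and Theorem \ref{thm_decay} apply as written.
\end{proof}

\begin{thebibliography}{KM07}

\bibitem[CX01]{CX}
J.~Cao and F.~Xavier, \emph{K\"ahler parabolicity and the Euler number of compact manifolds of non-positive sectional curvature}, Math. Ann. \textbf{319} (2001), 483--491.

\bibitem[Don02]{Don}
S.~K. Donaldson, \emph{Floer homology groups in Yang-Mills theory}, Cambridge Tracts in Mathematics, vol.~147, Cambridge University Press, 2002.

\bibitem[Ech18]{Ech}
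M.~Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, arXiv:1808.06564.

\bibitem[Fr{\o}05]{Fro}
K.~A. Fr{\o}yshov, \emph{Monopoles over 4-manifolds containing long necks, I}, Geom. Topol. \textbf{9} (2005), 1--93.

\bibitem[Gro91]{Gro}
M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[IT20]{IT}
N.~Iida and M.~Taniguchi, \emph{Seiberg-Witten Floer homotopy contact invariant}, arXiv:2010.02132.

\bibitem[JT80]{JT}
A.~Jaffe and C.~H. Taubes, \emph{Vortices and monopoles}, Progress in Physics, vol.~2, Birkh\"auser, 1980.

\bibitem[JZ00]{JZ}
J.~Jost and K.~Zuo, \emph{Vanishing theorems for $L^2$-cohomology on infinite coverings of compact K\"ahler manifolds and applications in algebraic geometry}, Comm. Anal. Geom. \textbf{8} (2000), 1--30.

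\bibitem[KM97]{KM97}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Monopoles and contact structures}, Invent. Math. \textbf{130} (1997), 209--255.

\bibitem[KM07]{KM07}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Monopoles and three-manifolds}, New Mathematical Monographs, vol.~10, Cambridge University Press, 2007.

\bibitem[ME21]{ME}
J.~Mu\~noz-Ech\'aniz, \emph{A monopole invariant for families of contact structures}, arXiv:2104.14638.

\bibitem[MR06]{MR}
T.~S. Mrowka and Y.~Rollin, \emph{Legendrian knots and monopoles}, Algebr. Geom. Topol. \textbf{6} (2006), 1--69.

\bibitem[PPS21]{PPS}
D.~Parise, A.~Pigati, and D.~Stern, \emph{Convergence of the self-dual $U(1)$-Yang-Mills-Higgs energies to the $(n-2)$-area functional}, arXiv:2103.14615.

\bibitem[Tau96]{Tau}
C.~H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg-Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

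\bibitem[Zha16]{Zha}
B.~Zhang, \emph{Monopoles and foliations without holonomy-invariant transverse measure}, arXiv:1603.08136.

\end{thebibliography}

\end{document}
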